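\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pp}{\Pi_\perp}
\newcommand{\ti}{{2\to\infty}}

\title{\bf Bootstrap Tests of Equality and Scaling for Matched Networks:\\ A Sharp Sparsity Threshold and How to Remove It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two networks are observed on the same $n$ nodes, and one asks whether their edge probability matrices are equal, or equal up to a scalar. Bhadra, Chakraborty, Sengupta and Lahiri calibrate Frobenius statistics for both questions by a parametric bootstrap, and prove its consistency for blockmodels with exactly recoverable communities. We treat general low-rank models fitted by spectral truncation. The parametric bootstrap is consistent when the degree $\nu$ satisfies $\nu\gg\sqrt n$, and this threshold is sharp. For $\log n\ll\nu\ll\sqrt n$, the type I error of either test can tend to one, even with two blocks. We then give a relabelling bootstrap that is consistent for the same two statistics whenever $\nu\gg\log n$. Finally, we construct a test of scaling that controls its level in finite samples for every statistic and every pair of proportional matrices, while discarding a vanishing fraction of the edges of sparse networks.
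\end{abstract}

\section{Introduction}

Let $A_1$ and $A_2$ be the adjacency matrices of two independent simple graphs on the nodes $1,\dots,n$. The entries $A_k(i,j)$, $i<j$, are independent Bernoulli variables with means $P_k(i,j)$. The \emph{equality} hypothesis is $P_1=P_2$. The \emph{scaling} hypothesis is $P_2=cP_1$ for an unknown $c>0$.

Bhadra et al.\ (2019) test both hypotheses by comparing estimates of $P_1$ and $P_2$ in Frobenius norm and resampling from a pooled estimate. Their main result (Theorems 3.3 and 3.4 there) is that this bootstrap consistently estimates the null distribution under a stochastic blockmodel. It requires the expected number of misclassified nodes to be $o(1/n)$, in the data and in the resamples. For random dot product graphs they show that some rejection threshold gives a consistent test, but not that the bootstrap finds one. Kumar et al.\ (2026) build scalable tests on the same bootstrap.

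We prove three results, each covering the scaling problem. Let $\nu$ denote the order of the expected degrees.
\begin{enumerate}
\item For low-rank models, the parametric bootstrap distribution is displaced by an explicit amount, generally of order $\sqrt n/\nu$ standard deviations. We find the limiting size of both tests. It is correct for $\nu\gg\sqrt n$ and can be $0$ or $1$ for $\nu\ll\sqrt n$.
\item A bootstrap that relabels the observed edges is consistent for both statistics throughout $\nu\gg\log n$, including dense graphs. It needs no community structure.
\item The scaling hypothesis has a permutation test that is valid in finite samples, with no assumption on the model, the estimator or the sparsity.
\end{enumerate}

Spectral two-sample tests go back to Tang et al.\ (2017), and Ghoshdastidar and von Luxburg (2018) examine their bootstrap calibration numerically. For equality, Ghoshdastidar et al.\ (2020) give minimax bounds, Jin et al.\ (2024) give a cycle-count test with a normal null limit, and Auerbach (2022) gives finite-sample randomization tests. Our relabelling scheme reduces to that randomization in the equality problem, and its exactness there is not new. The closest limit theorem is due to Brahma et al.\ (2026). They prove asymptotic normality of the distance between two spectral projectors for $\nu\gg\log n$, but their data-driven calibration requires $\nu\gg\sqrt n$. Shao and Le (2024) found that the parametric network bootstrap is biased for subgraph counts. Our proofs use resolvent expansions (Kato, 1966; Xia, 2021) and the leave-one-out method (Abbe et al., 2020). Result 3 borrows the Bernoulli factory idea of using coins of unknown bias without estimating the bias (Keane and O'Brien, 1994).

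Section 2 describes the procedures, Section 3 states the theorems, and Section 4 discusses their limits. The proofs follow in the supplementary material.

\section{Problem statement and methodology}

Given estimates $\hat P_k$ computed from $A_k$, the statistics of Bhadra et al.\ are
\[
T_{\rm frob}=\|\hat P_1-\hat P_2\|_F,\qquad
T_{\rm scale}=\bigl\|\hat P_1/\|\hat P_1\|_F-\hat P_2/\|\hat P_2\|_F\bigr\|_F .
\]
Call a pair $e=\{i,j\}$ a \emph{single} if it is an edge of exactly one network, and a \emph{double} if it is an edge of both. Write $|A|$ for the number of edges of $A$. With $B$ resamples, the p-value is $p=(1+\#\{b:T^{*b}\ge T\})/(B+1)$.

\subsection{Test of equality}

The parametric bootstrap draws two independent networks from $(\hat P_1+\hat P_2)/2$. The alternative is to keep the doubles and give each single to one of the networks by a fair coin. If $P_1=P_2$, the data and the resamples are then exchangeable, so the test is valid for any statistic.

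\subsection{Test of scaling}

The parametric bootstrap draws network $k$ from $\|\hat P_k\|_F\hat H$, where $\hat H$ is the average of the two matrices $\hat P_k/\|\hat P_k\|_F$. The swapping symmetry is now absent. We propose two replacements.

\medskip\noindent\textbf{Algorithm 1 (relabelling bootstrap).}
Put $\hat\pi_k=|A_k|/(|A_1|+|A_2|)$ for scaling, and $\hat\pi_k=1/2$ for equality. Give each single independently to network $k$ with probability $\hat\pi_k$. On each double, set $A_k^*(e)=2\hat\pi_k$ for $k=1,2$. Recompute the statistic from $(A_1^*,A_2^*)$.

\medskip
The resamples are weighted graphs. With the true proportions in place of $\hat\pi_k$, these weights reproduce exactly the mean of each network and the variance of their rescaled difference. The observed statistic is unchanged. The second procedure alters the data slightly and gains finite-sample validity.

\medskip\noindent\textbf{Algorithm 2 (permutation test of scaling).}
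Fix $\varepsilon\in(0,1)$ and any statistic $T$.
\begin{enumerate}
\item Mark each pair as a \emph{pilot} independently with probability $\varepsilon$. For each pilot $e$, choose $k\in\{1,2\}$ by a fair coin, and put a token of type $k$ in an urn if $A_k(e)=1$. Then delete the pilots from both networks.
\item For each remaining double, draw a token at random without replacement. If its type is $k$, delete that edge from network $k$. If the urn runs out, return $p=1$.
\item The resulting networks $A_1',A_2'$ share no edge. Compare $T(A_1',A_2')$ with its values under $B$ independent uniform permutations of the network labels among their edges.
\end{enumerate}

\subsection{Models and estimators}

For a symmetric matrix $X$, let $\Pi(X)$ project onto the eigenvectors of the $d$ eigenvalues of largest modulus, and let $f(X)=X\Pi(X)$. In Section 3.1 the estimator is $\hat P_k=f(A_k)$, the adjacency spectral estimator. The model is any $P_k$ of fixed, known rank $d$, whose diagonal generates no edges. This includes stochastic, degree-corrected and popularity adjusted blockmodels, Chung--Lu models, and generalized random dot product graphs. In Section 3.2 the model and the estimator are arbitrary.

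\section{Theoretical results}

\subsection{Bootstrap distributional consistency under low-rank models}

Under either null hypothesis, write $P_k=c_kP$ with $c_1+c_2=2$. For equality, $c_1=c_2=1$. Let $\kappa>0$ be fixed, $\rho=\rho_n\le1$, and $\nu=n\rho$. We use the following conditions.
\begin{itemize}
\item[(A.1)] $P$ has rank $d$ and entries in $[0,\rho]$. Its nonzero eigenvalues have modulus at least $\kappa\nu$, and $\nu/\log n\to\infty$.
\item[(A.2)] $c_k\ge\kappa$, and all entries of $P_k$ are at most $1-\kappa$, for $k=1,2$.
\item[(A.3)] All entries of $P$ are at least $\kappa\rho$.
\end{itemize}
Condition (A.3) is used only for the parametric bootstrap. It keeps the fitted probabilities in $(0,1)$ with probability tending to one.

Let $T_n=T_{\rm frob}^2$ for equality and $T_n=\|P\|_F^2T_{\rm scale}^2$ for scaling. The bootstrap version $T_n^*$ has the same normalization, and $\Pr_*$ denotes probability given the data. Put $\Pi=\Pi(P)$, $\Pp=I-\Pi$, $a=c_1^{-1}+c_2^{-1}$, and
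\[
v_{ij}=(aP_{ij}-2P_{ij}^2)1\{i\ne j\},\qquad
\sigma_n^2=8\sum_i\sum_{j\ne l}v_{ij}v_{il}\Pi_{jl}^2 .
\]

\begin{theorem}\label{th:rel}
Assume (A.1) and (A.2). In both testing problems, $\sigma_n\asymp\nu/\sqrt n$, and there are constants $\mu_n$ with $(T_n-\mu_n)/\sigma_n\to^d N(0,1)$. The relabelling bootstrap satisfies
\[
\sup_x\bigl|\Pr\nolimits_*(T_n^*\le x)-\Pr(T_n\le x)\bigr|=o_p(1).
\]
\end{theorem}

\begin{remark}
The test also has power. Suppose that $P_1$ and $P_2$ each satisfy (A.1), and that the $d$th and $(d+1)$th singular values of their average $P$ differ by at least $\kappa\nu$. By \eqref{bvh} below and the Davis--Kahan theorem, $T_n^*=O_p(\nu)$, and $T_n^{1/2}$ is within $O_p(\sqrt\nu)$ of its population value. The power therefore tends to one when that value is $\gg\sqrt\nu$.
\end{remark}

To describe the parametric bootstrap, let $P^+$ be the pseudoinverse of $P$, and put
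\[
\delta=P\one,\quad D=\diag(\delta),\quad h=(\Pi_{jj})_{j\le n},\quad K=P^+D\Pp+\Pp DP^+ .
\]
Define
\begin{align*}
b(P)&=h'K\one+\|K\|_F^2+h'\Pi\one
+\tfrac12\Bigl\{\sum_j(P\delta)_j(P^{+2})_{jj}-\tr(DP^+DP^+)\Bigr\},\\
\beta_n&=\begin{cases}4\,b(P)&\text{for equality},\\
a^2b(P)-2(c_1^{-2}+c_2^{-2})(h'\delta)^2/\|P\|_F^2&\text{for scaling}.\end{cases}
\end{align*}
These quantities are bounded and do not change when $P$ is rescaled. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{th:par}
Assume (A.1)--(A.3). In both testing problems, the parametric bootstrap satisfies
\begin{equation}\label{shift}
T_n^*=\mu_n+\beta_n+\sigma_n\zeta_n^*+o_p(1+\sigma_n),
\end{equation}
where the conditional law of $\zeta_n^*$ tends to $N(0,1)$ in probability. If $\liminf(\sigma_n+|\beta_n|)>0$, then
\[
\sup_x\bigl|\Pr\nolimits_*(T_n^*\le x)-\Pr(T_n\le x)\bigr|=2\Phi\Bigl(\frac{|\beta_n|}{2\sigma_n}\Bigr)-1+o_p(1),
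\]
and the test that rejects above the bootstrap $(1-\alpha)$-quantile has type I error $1-\Phi(z_\alpha+\beta_n/\sigma_n)+o(1)$.
\end{theorem}

Thus the parametric bootstrap is consistent whenever $\nu/\sqrt n\to\infty$. If $\liminf|\beta_n|>0$, this condition is also necessary. Standard models exhibit both kinds of failure.

\begin{corollary}\label{cor}
Assume (A.1)--(A.3) and $\nu=o(\sqrt n)$, and use the parametric bootstrap.
\begin{enumerate}
\item[(a)] If $P$ has constant row sums, the type I error of the equality test tends to $0$. If also $d\ge2$, that of the scaling test tends to $1$.
\item[(b)] For two blocks of sizes $n/6$ and $5n/6$, with connection probabilities proportional to $\left(\begin{smallmatrix}10&5\\5&3\end{smallmatrix}\right)$, the type I error of the equality test tends to $1$.
\end{enumerate}
\end{corollary}

Part (a) covers the symmetric two-block model. The matrix in (b) is positive definite, so that example is an ordinary random dot product graph.

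\subsection{Finite-sample validity under arbitrary models}

Here $P_1$ and $P_2$ are arbitrary, with zero diagonal and entries at most $\rho$. Let $\lambda=\frac12\sum_{i<j}(P_1+P_2)(i,j)$, and let $\|\cdot\|$ denote the operator norm.

\begin{theorem}\label{th:exact}
Algorithm 2 has the following properties.
\begin{enumerate}
\item[(a)] If $P_2=cP_1$ for some $c>0$, then $\Pr(p\le\alpha)\le\alpha$ for all $n$, $\alpha$, $B$, $\varepsilon$ and $T$.
\item[(b)] The expected number of deleted edges is at most $(\varepsilon+\rho/2)\,\E(|A_1|+|A_2|)$. If $\varepsilon\ge2\rho(1-\varepsilon)$, the urn runs out with probability at most $2e^{-\varepsilon\lambda/32}$.
\item[(c)] Suppose that $\nu/\log n\to\infty$, $\lambda\ge\kappa n\nu$, $2\rho(1-\varepsilon)\le\varepsilon\le2/3$, and $B$ is fixed with $(B+1)\alpha\ge1$. Put $\pi_k=\E|A_k|/(2\lambda)$ and $\tilde\pi_k=|A_k'|/(|A_1'|+|A_2'|)$. With $T=\|\tilde\pi_2A_1'-\tilde\pi_1A_2'\|$, the power tends to one whenever $\|\pi_2P_1-\pi_1P_2\|/\sqrt\nu\to\infty$.
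\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) applies to the blockmodel statistic of Bhadra et al.\ with any community detection method, and needs none of their conditions (C.1)--(C.4). For sparse networks, the choice $\varepsilon=2\rho$ deletes a fraction $O(\rho)$ of the edges. The separation $\sqrt\nu$ in (c) has the order of the minimax lower bound of Ghoshdastidar et al.\ (2020) for equality.
\end{remark}

\section{Discussion}

The spectral statistics have mean of order $\nu$ and standard deviation of order $\nu/\sqrt n$. Fitting order $n$ parameters moves the mean by a constant, which explains the threshold $\sqrt n$. Relabelling avoids this error because it uses no fitted probability matrix.

Theorems \ref{th:rel} and \ref{th:par} concern the spectral estimator, fixed rank and comparable densities. For other estimators we obtain control of the level, not distributional consistency. Theorem \ref{th:par} does not decide the exceptional case in which $\beta_n$ and $\sigma_n$ both tend to zero.

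\clearpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large\bf Supplementary material}\end{center}

\section{Auxiliary results}

Constants $C$ depend only on $d$ and $\kappa$, and $n$ is large. ``With high probability'' (w.h.p.) means with probability $1-O(n^{-20})$. Put $\theta=(\log n/\nu)^{1/2}$. We write $\|\cdot\|_*$ for the nuclear norm, $\|\cdot\|_\ti$ for the largest row norm, and $O_F(\cdot)$ for a bound in Frobenius norm. For $e=\{i,j\}$, let $J_e$ be the adjacency matrix of the edge $e$, and let $I_e=J_e^2$ be the projection onto coordinates $i,j$.

A \emph{base} is a symmetric matrix of rank $d$, with entries $O(\rho)$ and nonzero eigenvalues of modulus at least $\nu/C$. In this section $P$ is any base. Since $\Pi=PP^+$, we have $\|\Pi\|_\ti\le Cn^{-1/2}$.

A \emph{noise pair} $E=(E_1,E_2)$ consists of symmetric matrices with zero diagonal such that the vectors $E(e)=(E_1(e),E_2(e))$ are independent, centred and bounded by $C$, with $\E|E(e)|^2\le C\rho$. The two coordinates may be dependent. The norm of a pair of matrices is the larger of the two norms.

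We use the following bound (Bandeira and van Handel, 2016, Corollary 3.12 and Remark 3.13). Let $\xi$ be symmetric with independent centred entries bounded by $L$, and let the row sums of its variances be at most $s^2$. Then, for a universal $C$,
\begin{equation}\label{bvh}
\Pr(\|\xi\|>Cs+t)\le n\exp\{-t^2/(CL^2)\}.
\end{equation}
In particular, a noise pair has $\|E\|\le C\sqrt\nu$ w.h.p.

\subsection{Expansions}

Let $\Gamma$ be the boundary of an annulus centred at zero, with radii of order $\nu$. Choose it to contain the nonzero eigenvalues of $P$, at a distance of order $\nu$ from $\Gamma$. For real symmetric $X$ with $\|X-P\|\le C\sqrt\nu$, put $G=(z-X)^{-1}$, $G^t=G\Pi(X)$ and $G^b=G-G^t$. For $\|Z\|\le\epsilon_0\nu$ with $\epsilon_0$ small, the Neumann series gives $f(X+Z)=f(X)+\sum_{m\ge1}f_m^X[Z]$, where
\begin{equation}\label{series}
f_m^X[Z]=\frac1{2\pi i}\oint_\Gamma zG(ZG)^m\,dz
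=\frac1{2\pi i}\sum_{l=0}^m\oint_\Gamma z(G^bZ)^lG^t(ZG)^{m-l}\,dz .
\end{equation}
The second equality holds because $G^b$ is analytic in the annulus. Omitting the factor $z$ gives the terms $\Pi_m^X[Z]$ of $\Pi(X+Z)$. Since $G^t$ has rank $d$,
\[
\|f_m^X[Z]\|_*\le C^m\nu^{1-m}\|Z\|^m,\qquad \|\Pi_m^X[Z]\|_*\le C^m\nu^{-m}\|Z\|^m .
\]
Replacing the factor $z$ by $1/z$ gives $\|f(X)^+-P^+\|\le C\nu^{-3/2}$. At $X=P$ we drop the superscript. Taking residues at zero gives
\begin{align*}
f_1[Z]&=Z-\Pp Z\Pp,\qquad \Pi_1[Z]=P^+Z\Pp+\Pp ZP^+,\\
f_2[Z]&=P^+Z\Pp Z\Pp+\Pp ZP^+Z\Pp+\Pp Z\Pp ZP^+,
\end{align*}
and, when $\Pp Z\Pp=0$,
\[
\Pi_2[Z]=\Pp ZP^{+2}Z\Pp-P^+Z\Pp ZP^+-\Pp ZP^+ZP^+-P^+ZP^+Z\Pp .
\]

Let $\tau(Y)=Y$ for equality. For scaling, let $\tau(Y)=\|P\|_FY/(\tr Y^2)^{1/2}$, with $\tau(0)=0$. Put $\phi=\tau\circ f$. For a pair $Z=(Z_1,Z_2)$, define
\[
g(Z)=\tr\bigl[\{\phi(P+Z_1)-\phi(P+Z_2)\}^2\bigr].
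\]
By \eqref{series}, $g$ extends analytically to complex pairs with $\|Z\|\le\epsilon_0\nu$, and $|g|\le C\nu^2$ there. By Cauchy's estimates, its $m$th derivative has norm $O(\nu^{2-m})$ on half that ball. Its Taylor series at zero is $q+g_3+g_4+\cdots$, with
\[
q(Z)=\|\tau'(P)f_1[Z_1-Z_2]\|_F^2 .
\]
Here $\tau'(P)$ is the identity for equality, and the projection orthogonal to $P$ for scaling. Put $R=g-q$. On $\|Z\|\le C\sqrt\nu$ we obtain
\begin{equation}\label{cauchy}
|R'(Z)[Z']|\le C\|Z'\|,\qquad |g_4(Z)|\le C,\qquad |R-g_3-g_4|(Z)\le C\nu^{-1/2}.
\end{equation}
For real $Z$ with bounded entries, $R$, $g_3$ and $g_4$ are all $O(n^4)$. Events of probability $O(n^{-20})$ therefore contribute negligibly to every expectation below.

\begin{lemma}\label{deloc}
Let $E$ be a noise pair and $X=P+W+E_1$, where $W$ is diagonal and nonrandom with $\|W\|\le C\rho$. Then w.h.p.\ $\|\Pi(X)-\Pi\|_\ti\le C\theta n^{-1/2}$ and $\|f(X)-P\|_{\max}\le C\theta\rho$.
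\end{lemma}

\begin{proof}
The identity $\Pi(X)-\Pi=(X-P)\Pi(X)f(X)^++P\{f(X)^+-P^+\}$ shows that, for any $X$ with $\|X-P\|\le C\sqrt\nu$,
\begin{equation}\label{rows}
\|\Pi(X)-\Pi\|_\ti\le C\nu^{-1}\|(X-P)\Pi(X)\|_\ti+C(n\nu)^{-1/2}.
\end{equation}
Let $\Pi^{(i)}$ be $\Pi(X)$ recomputed with row and column $i$ of $E_1$ set to zero. It is independent of that row. Put
\[
x_1=\|\Pi(X)\|_\ti,\quad x_2=\max_i\|\Pi(X)-\Pi^{(i)}\|,\quad x_3=\max_i\|E_1(i,\cdot)\Pi^{(i)}\|.
\]
Bernstein's inequality, the Davis--Kahan theorem and \eqref{rows} give, respectively, w.h.p.,
\begin{gather*}
x_3\le C\{\sqrt{\rho\log n}+(x_1+x_2)\log n\},\qquad
x_2\le C\{x_3+\sqrt\nu(x_1+x_2)\}/\nu,\\
\|\Pi(X)-\Pi\|_\ti\le C(x_3+\sqrt\nu x_2)/\nu+C(n\nu)^{-1/2}.
\end{gather*}
With $t=n^{-1/2}+x_1+x_2$, the quantities $x_3/\nu$, $x_2$ and $\|\Pi(X)-\Pi\|_\ti$ are thus at most $C\theta t$. Hence $t\le Cn^{-1/2}$, which proves the first claim. The second follows from
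\[
f(X)-P=\Pi(X)(X-P)\Pi(X)+\{\Pi(X)-\Pi\}P\Pi(X)+\Pi P\{\Pi(X)-\Pi\}.\qedhere
\]
\end{proof}

\subsection{The remainder}

The mean of $R(E)$ is of order one, which may far exceed $\sigma_n$. We control it without evaluating it.

\begin{lemma}\label{entry}
Suppose that $\|Z\|\le C\sqrt\nu$ and $\|\Pi(P+Z_k)\|_\ti\le Cn^{-1/2}$ for $k=1,2$. There are $u_e\in\mathbb R^2$ and $r_e\ge0$, with $\sum_e|u_e|^2\le C$ and $\sum_er_e^2\le C/\nu$, such that for $|s|\le C$,
\[
|R(Z_1+s_1J_e,Z_2+s_2J_e)-R(Z)-u_e's|\le r_e|s|^2 .
\]
\end{lemma}

\begin{proof}
Let $u_e$ be the gradient in $s$ at zero. By \eqref{cauchy}, the gradient of $R$ has bounded nuclear norm, hence bounded Frobenius norm. This gives $\sum_e|u_e|^2\le C$.

Fix $X=X_k=P+Z_k$. We have $\|I_eG^t\|_F\le Cn^{-1/2}/\nu$ and $J_e=I_eJ_eI_e$. Thus \eqref{series} gives, for $m\ge1$ and any symmetric $Y$,
\begin{equation}\label{fm}
\|f_m^X[J_e]\|_F\le C^mn^{-1/2}\nu^{1-m},\qquad
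|\langle Y,f_m^X[J_e]\rangle|\le C^mn^{-1/2}\nu^{1-m}y_e(Y),
\end{equation}
where $y_e(Y)=\oint_\Gamma(\|YG^bI_e\|_F+\|I_eGY\|_F)\,|dz|$. The first term in $y_e$ handles $l\ge1$ in \eqref{series}, and the second handles $l=0$. By Cauchy--Schwarz, $\sum_ey_e(Y)^2\le Cn\|Y\|_F^2$.

In an eigenbasis of $X$, the map $f_1^X$ multiplies entries by divided differences. These equal $1$ for two leading eigenvalues, $1+O(\nu^{-1/2})$ for one leading and one other, and $0$ otherwise. Therefore
\begin{equation}\label{f1}
\|f_1^X[J_e]-f_1[J_e]\|_F\le C(n\nu)^{-1/2}+C\|\{\Pi(X)-\Pi\}I_e\|_F .
\end{equation}

Let $\Psi(Y_1,Y_2)=\|\tau(Y_1)-\tau(Y_2)\|_F^2$. Its gradient vanishes at $(P,P)$. Nearby, its second and third derivatives are $O(1)$ and $O(1/\nu)$ with respect to the Frobenius norm. Since $f(X_k)=P+O_F(\sqrt\nu)$, its gradient $(N_1,N_2)$ at $(f(X_1),f(X_2))$ is $O_F(\sqrt\nu)$. Put $H_k=f(X_k+s_kJ_e)-f(X_k)$, which is $O_F(|s|n^{-1/2})$. The increment of $g$ equals
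\[
\sum_k\langle N_k,H_k\rangle+\|\tau'(P)(H_1-H_2)\|_F^2+O(|s|^2n^{-1}\nu^{-1/2}).
\]
The increment of $q$ is a linear term plus $\|\tau'(P)f_1[(s_1-s_2)J_e]\|_F^2$. Subtracting and using \eqref{fm} and \eqref{f1}, we may take
\[
r_e=C\sum_k\bigl\{n^{-1/2}\nu^{-1}y_e(N_k)+n^{-1}\nu^{-1/2}+n^{-1/2}\|\{\Pi(X_k)-\Pi\}I_e\|_F\bigr\}.
\]
As $\|\Pi(X_k)-\Pi\|_F^2\le C/\nu$, each of the three terms has sum of squares at most $C/\nu$.
\end{proof}

\begin{lemma}\label{rem}
For every noise pair, $\Var R(E)\le C\rho$ and $|\E R(E)|\le C$. If $E'$ is another noise pair, and the laws of $E(e)$ and $E'(e)$ are within $C\rho^2$ in total variation for all $e$, then
\[
|\E R(E)-\E R(E')|\le C\sqrt n\,\rho^{3/2}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{deloc}, Lemma \ref{entry} applies at $Z=E$ w.h.p. Let $E^{(e)}$ be $E$ with entry $e$ redrawn. The Efron--Stein inequality and the exchangeability of $E$ and $E^{(e)}$ give
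\[
\Var R(E)\le\sum_e\E\bigl[\{R(E^{(e)})-R(E)\}^2\,1\{|E(e)|\le|E^{(e)}(e)|\}\bigr].
\]
On the indicated event, the increment is at most $C|E^{(e)}(e)|(|u_e|+r_e)$ when Lemma \ref{entry} applies. The first factor is independent of $E$, so the sum is at most $C\rho$.

Let $\phi_m$ be the Taylor terms of $\phi$ at $P$. Then $g_3(Z)=2\langle\phi_1[Z_1]-\phi_1[Z_2],\phi_2[Z_1]-\phi_2[Z_2]\rangle$. By independence and centring,
\begin{equation}\label{cubic}
\E g_3(E)=2\sum_e\langle\phi_1[J_e],\phi_2[J_e]\rangle\,
\E\bigl[\{E_1(e)-E_2(e)\}\{E_1(e)^2-E_2(e)^2\}\bigr].
\end{equation}
By \eqref{fm} and $\|\tau''\|\le C/\nu$, each inner product is $O(1/(n\nu))$. So \eqref{cubic} is $O(1)$, and \eqref{cauchy} gives $|\E R(E)|\le C$.

For the last claim, let $\mathcal L_e,\mathcal L'_e$ be the two laws of entry $e$. Let $E^t$ have independent entries with laws $(1-t)\mathcal L_e+t\mathcal L_e'$. It is a noise pair, and
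\[
\frac d{dt}\E R(E^t)=\E\sum_e\int R(E^t\text{ with entry $e$ set to }w)\,(\mathcal L_e'-\mathcal L_e)(dw).
\]
Expand each integrand about $E^t$ by Lemma \ref{entry}. The signed measure has total mass zero and mean zero, so the constant and linear terms vanish. What remains is w.h.p.\ at most $C\rho^2\sum_er_e\le C\rho^2n\nu^{-1/2}=C\sqrt n\rho^{3/2}$.
\end{proof}

\subsection{The quadratic term}

\begin{lemma}\label{quad}
Let $\xi$ be symmetric with zero diagonal and independent centred entries bounded by $C$. Suppose that its variances $v_{ij}$ have row sums at most $C\nu$.
\begin{enumerate}
\item[(i)] If $|w_{ijl}|\le w$, then $\Var\sum_{i,j,l}w_{ijl}\xi_{ij}\xi_{il}\le Cw^2n\nu^2$.
\item[(ii)] Put $m=2\sum_{i,j}v_{ij}\Pi_{jj}$ and $\sigma^2=8\sum_i\sum_{j\ne l}v_{ij}v_{il}\Pi_{jl}^2$. If $\sigma^2\ge n\rho^2/C$, then
\[
\|\tau'(P)f_1[\xi]\|_F^2=m+\sigma\zeta+O_p(\sqrt\rho),\qquad \zeta\to^dN(0,1).
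\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The terms with $j=l$ have total variance at most $Cw^2n\nu$. The others are indexed by two-edge paths, and distinct paths are uncorrelated.

(ii) The left side is $2\|\xi\Pi\|_F^2+O(\|\Pi\xi\Pi\|_F^2)$, and $\E\|\Pi\xi\Pi\|_F^2\le Cn^{-2}\sum v_{ij}\le C\rho$. Next,
\[
2\|\xi\Pi\|_F^2=2\sum_{i,j}\xi_{ij}^2\Pi_{jj}+2\sum_i\sum_{j\ne l}\Pi_{jl}\xi_{ij}\xi_{il}.
\]
The first sum has mean $m$ and variance $O(\rho)$. The second has mean zero and variance $\sigma^2$; call it $\sigma\zeta$.

The joint cumulant of $r$ path products vanishes if some edge occurs only once, or if the paths split into two edge-disjoint groups. Otherwise their union is a connected graph with at most $r$ edges, and the cumulant is at most $C_r\prod v_e$ in modulus, the product being over its distinct edges. Summing along a spanning tree bounds the total of these products by $C_rn\nu^r$. Since $|\Pi_{jl}|\le C/n$, the $r$th cumulant of $\zeta$ is $O(n^{1-r}\nu^r/\sigma^r)=O(n^{1-r/2})$. This tends to zero for every $r\ge3$.
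\end{proof}

\section{Proof of Theorem \ref{th:rel}}

\emph{The null law.} Write $X_k=A_k/c_k=P+W+E_k$, where $W$ is minus the diagonal part of $P$. Then $E$ is a noise pair, $\Var\{E_1(i,j)-E_2(i,j)\}=v_{ij}$, and $T_n=g(W+E_1,W+E_2)$.

By (A.2), $v_{ij}\asymp P_{ij}$ for $i\ne j$. The bound $\sigma_n^2\le Cn\rho^2$ is immediate. For the reverse bound, $\delta_j\ge\|P(j,\cdot)\|^2/\rho\ge\kappa^2\nu^2h_j/\rho$ and $\sum_jh_j^2\ge d^2/n$, so $h'\delta\ge\nu/C$. By Cauchy--Schwarz,
\[
\sum_{i,j,l}P_{ij}P_{il}\Pi_{jl}^2=\sum_i\|\Pi\diag(P(i,\cdot))\Pi\|_F^2\ge\frac{(h'\delta)^2}{nd}\ge n\rho^2/C .
\]
Terms with a repeated index contribute $O(\rho^2)$. Hence $\sigma_n\asymp\sqrt n\rho$, and $\sqrt\rho=o(\sigma_n)$.

Removing $W$ leaves $q$ unchanged and alters $R$ by $O_p(\rho)$, by \eqref{cauchy}. Lemmas \ref{rem} and \ref{quad} now give
\begin{equation}\label{null}
T_n=\mu_n+\sigma_n\zeta_n+O_p(\sqrt\rho),\qquad \mu_n=m_n+\E R(E),\quad m_n=2\sum_{i,j}v_{ij}h_j,
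\end{equation}
with $\zeta_n\to^dN(0,1)$.

\emph{The resampled quadratic term.} Below, $O_p$ and $o_p$ refer to the joint law of the data and the resample. Put $\pi_k=c_k/2$. Since $\sum P_{ij}\ge\|P\|_F^2/\rho\ge n\nu/C$, we have $\hat\pi_k-\pi_k=O_p((n\nu)^{-1/2})$. Write $A_k^*/(2\hat\pi_k)=P+W+E_k^*$, so that $T_n^*=g(W+E_1^*,W+E_2^*)$.

Let $s_{ij}$ indicate that $\{i,j\}$ is a single. Given the data, $E_1^*-E_2^*$ vanishes off the singles, and has independent centred entries with variances $s_{ij}/(4\hat\pi_1\hat\pi_2)$. Moreover,
\[
\E s_{ij}=2P_{ij}-8\pi_1\pi_2P_{ij}^2=4\pi_1\pi_2v_{ij}\qquad(i\ne j).
\]
All degrees are at most $C\nu$ w.h.p. Counting overlapping edges and paths gives
\[
\Var\sum_{i,j}s_{ij}h_j\le C\rho,\qquad
\Var\sum_i\sum_{j\ne l}s_{ij}s_{il}\Pi_{jl}^2\le C(\nu/n)^3=o(\sigma_n^4).
\]
So the conditional versions of $m$ and $\sigma$ in Lemma \ref{quad} are $m_n+O_p(\sqrt\rho)$ and $\sigma_n(1+o_p(1))$. Thus $q(E^*)=m_n+\sigma_n\zeta_n^*+o_p(\sigma_n)$, with $\zeta_n^*$ conditionally asymptotically standard normal.

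\emph{The resampled remainder.} Let $E^\dagger$ be defined like $E^*$, with $\pi_k$ in place of $\hat\pi_k$ throughout. Unconditionally its entries are independent. They are also centred, because
\[
\E\{P_e+E_k^\dagger(e)\}=\tfrac12\Pr(e\text{ is a single})+\Pr(e\text{ is a double})=P_e .
\]
So $E^\dagger$ is a noise pair. In the resample, $e$ is a single of network $k$ with probability $c_kP_e+O(\rho^2)$, as in the data, and doubles have probability $O(\rho^2)$. The laws of $E^\dagger(e)$ and $E(e)$ are therefore within $C\rho^2$. Lemma \ref{rem} gives
\begin{equation}\label{dag}
R(E^\dagger)=\E R(E)+O_p(\sqrt\rho)+O(\min\{1,\sqrt n\rho^{3/2}\})=\E R(E)+o_p(\sigma_n),
\end{equation}
since $\min\{1,\sqrt n\rho^{3/2}\}\le n^{-1/6}\sqrt n\rho$.

It remains to replace $\pi_k$ by $\hat\pi_k$. First change only the labelling probabilities. Given the data, with $N=O_p(n\nu)$ singles, the likelihood ratio has second moment
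\[
\{1+(\hat\pi_1-\pi_1)^2/(\pi_1\pi_2)\}^N=O_p(1).
\]
By Cauchy--Schwarz, events of vanishing probability remain so. Hence \eqref{dag} and the bound $\|E^\dagger\|\le C\sqrt\nu$ persist with probability tending to one.

Next change the values on the singles from $1/(2\pi_k)$ to $1/(2\hat\pi_k)$. The normalized value on a double is $1$ in both cases. The change has operator norm $O_p(\nu|\hat\pi_1-\pi_1|)=O_p(\sqrt\rho)$. By \eqref{cauchy}, this change and the addition of $W$ alter $R$ by $o_p(\sigma_n)$.

We conclude that $T_n^*=\mu_n+\sigma_n\zeta_n^*+o_p(\sigma_n)$. Together with \eqref{null} and P\'olya's theorem, this proves the result.\qed

\section{Proofs of Theorem \ref{th:par} and Corollary \ref{cor}}

Keep the notation $X_k,E_k$, and put $Y_k=f(X_k)$ and $\eta=\theta+\sqrt\rho$. Let $\gamma_k=1$ for equality and $\gamma_k=\|P\|_F/\|Y_k\|_F$ for scaling. The bootstrap draws network $k$ from $\hat c_kM$, where
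\[
M=(\gamma_1Y_1+\gamma_2Y_2)/2,\qquad \hat c_k=c_k/\gamma_k .
\]

\subsection{Reduction to the plug-in mean}

The following statements hold w.h.p. We have $\gamma_k=1+O(\nu^{-1/2})$ and $M=P+O_F(\sqrt\nu)$. Lemma \ref{deloc} gives $\|M-P\|_{\max}\le C\theta\rho$, so the fitted probabilities lie in $(0,1)$. By \eqref{rows}, $\|\Pi(M)-\Pi\|_\ti\le C\theta n^{-1/2}$. Thus $Q=f(M)$ is a base. Since $\Pp Y_k\Pp=O_F(1)$, expanding $f$ at $P$ gives
\[
V:=M-Q=\Pp M\Pp+O_F(1)=O_F(1).
\]

A superscript $Q$ marks objects built from the base $Q$. Let $\gamma=1$ for equality and $\gamma=\|P\|_F^2/\|Q\|_F^2$ for scaling. Then $\gamma=1+O(\nu^{-1/2})$ and
\begin{equation}\label{rebase}
g(Q-P+Z_1,\,Q-P+Z_2)=\gamma g^Q(Z).
\end{equation}
Given the data, $A_k^*/\hat c_k=Q+V+W^*+E_k^*$, where $E^*$ is a noise pair and $W^*$ is diagonal with norm $O(\rho)$.

We first remove $V$. As $V\Pi(Q)=0$, we have $f_1^Q[V]=0$ and
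\[
f_2^Q[V+Z]-f_2^Q[Z]=Q^+ZV+VZQ^+ .
\]
For $Z=W^*+E_k^*$ this has Frobenius norm $O_p(\sqrt\rho/\nu)$, by a second moment bound. The terms of order three and higher change by $O(1/\nu)$. So removing $V$ alters $g^Q$ by $O_p(\nu^{-1/2})$.

Now argue as for \eqref{null}, with base $Q$. The conditional variances differ from $v_{ij}$ by $o(\rho)$, and $\Pi(M)_{jl}$ differs from $\Pi_{jl}$ by $o(1/n)$, uniformly. This gives
\begin{equation}\label{reduce}
T_n^*=\gamma m^*+\gamma\E_*R^Q(E^*)+\sigma_n\zeta_n^*+o_p(1+\sigma_n).
\end{equation}
Here, with $\hat a=\hat c_1^{-1}+\hat c_2^{-1}$,
\begin{gather*}
m^*=2\hat aF(M)-4F_2(M)+O(\rho),\qquad m_n=2aF(P)-4F_2(P)+O(\rho),\\
F(M)=\sum_{i,j}M_{ij}\Pi(M)_{jj},\qquad F_2(M)=\sum_{i,j}M_{ij}^2\Pi(M)_{jj}.
\end{gather*}

We claim that
\begin{equation}\label{cont}
\gamma\E_*R^Q(E^*)=\E R(E)+o_p(1).
\end{equation}
By \eqref{cauchy}, it suffices to compare the cubic and quartic terms.

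For the cubic term use \eqref{cubic}. Every term of $f_1[J_e]$ and $f_2[J_e]$ can be written with a factor $\Pi I_e$ or $I_e\Pi$. Passing from $P$ to $Q$ changes this factor by $o(n^{-1/2})$, and changes the other factors and the derivatives of $\tau$ by a relative $o(1)$. So each inner product changes by $o(1/(n\nu))$. Each third moment changes by $o(\rho)$. The sum thus changes by $o(1)$.

For the quartic term, \eqref{rebase} and the bound on the fifth derivative of $g$ give $|\gamma g_4^Q(Z)-g_4(Z)|\le C\nu^{-1/2}$ for $\|Z\|\le C\sqrt\nu$. Generate $E^*$ and a fresh copy $\tilde E$ of $E$ from the same uniform variables. Their difference has centred bounded entries of variance $O(\theta\rho)$. By \eqref{bvh} its norm is $o(\sqrt\nu)$ w.h.p., so $g_4(E^*)-g_4(\tilde E)=o(1)$ w.h.p. This proves \eqref{cont}.

\subsection{The plug-in mean}

Put $\bar E=(E_1+E_2)/2$, $L=f_1[\bar E]$ and $N=(f_2[E_1]+f_2[E_2])/2$. The bounds in this subsection hold in probability. We have $(Y_1+Y_2)/2=P+L+N+O_F(\eta)$.

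\begin{lemma}\label{plug}
If $\Delta=L+N+O_F(\eta)$ is symmetric and $\|\Delta\|_{\max}=O_p(\theta\rho)$, then
\[
F(P+\Delta)=F(P)+\tfrac a2\,b(P)+O_p(\eta).
\]
\end{lemma}

\begin{proof}
Let $\Theta=\Pi(P+\Delta)-\Pi$. It equals $\Pi_1[\Delta]+\Pi_2[L]$ up to $O_p(\nu^{-3/2})$ in nuclear norm. Hence
\begin{equation}\label{three}
F(P+\Delta)-F(P)=\ell(\Delta)+\tr(D\Pi_2[L])+\sum_i(\Delta\one)_i\Theta_{ii}+O_p(\eta),
\end{equation}
where $\ell(\Delta)=h'\Delta\one+2\tr(P^+D\Pp\Delta)$. Each quadratic form below has weights $O(1/(n\nu))$. By Lemma \ref{quad}(i), it equals its mean up to $O_p(n^{-1/2})$. We also use $\|\Pi\bar E\Pi\|_F=O_p(\sqrt\rho)$ and, for $i\neq j$,
\[
\Var E_k(i,j)=P_{ij}/c_k+O(\rho^2),\qquad \Var\bar E_{ij}=aP_{ij}/4+O(\rho^2).
\]

\emph{First term.} The functional $\ell$ is a sum of $d+1$ forms $x'\Delta y$ with $\|x\|_\infty,\|y\|_\infty\le Cn^{-1/2}$. The projections $\Pi$ and $\Pp$ preserve such bounds. Thus $\ell(L)=O_p(\sqrt\rho)$, and
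\[
x'f_2[E_k]y=x'(P^+E_k^2\Pp+\Pp E_k^2P^+)y+O_p(\rho/\nu)=c_k^{-1}x'Ky+O_p(\eta).
\]
It follows that $\ell(\Delta)=\frac a2\ell(K)+O_p(\eta)$, and $\ell(K)=h'K\one+\|K\|_F^2$.

\emph{Second term.} By the formula for $\Pi_2$, it equals $\tr(D\bar EP^{+2}\bar E)-\tr(DP^+\bar E^2P^+)$ up to $O_p(\eta)$. This is
\[
\sum_{i,j,l}\bar E_{ij}\bar E_{il}\{\delta_iP^{+2}-P^+DP^+\}_{jl}
=\frac a4\Bigl\{\sum_j(P\delta)_j(P^{+2})_{jj}-\tr(DP^+DP^+)\Bigr\}+O_p(\eta).
\]

\emph{Third term.} We have $\|\Delta\one\|_\infty=O_p(\theta\nu)$ and $\|\Theta-\Pi_1[L]\|_*=O_p(1/\nu)$. So $\Theta$ may be replaced by $\Pi_1[L]$. The diagonal of $\Pi_1[L]$ has Euclidean norm $O_p((n\nu)^{-1/2})$, while $\|\Delta\one-\bar E\Pi\one\|=O_p(\sqrt n)$. So $\Delta\one$ may be replaced by $\bar E\Pi\one$. After dropping the part involving $\Pi\bar E\Pi$, the term is, up to $O_p(\eta)$,
\[
2\sum_{i,j,l}\bar E_{ij}\bar E_{il}(\Pi\one)_jP^+_{li}
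=\frac a2\sum_j(\Pi\one)_j(P^+P)_{jj}+O_p(\eta)=\frac a2h'\Pi\one+O_p(\eta).
\]
Adding the three terms of \eqref{three} proves the lemma.
\end{proof}

For scaling we also need the normalizations. Put $\omega=F(P)/\|P\|_F^2$, which is $O(1/\nu)$. Since $\langle P,f_2[E_k]\rangle=0$, we have $\langle P,Y_k-P\rangle=O_p(\nu\eta)$. Lemma \ref{quad}, with $\tau$ the identity, gives $\|Y_k-P\|_F^2=2F(P)/c_k+O_p(\nu\eta)$. Therefore
\[
\gamma_k=1-\omega/c_k+O_p(\eta/\nu).
\]
The parallelogram law gives $\|M\|_F^2=\|P\|_F^2-T_n/4$. Also, $\|Q\|_F^2=\|M\|_F^2+O(1)$, and $T_n=2aF(P)+O_p(\nu\eta)$ by \eqref{null}. Hence $\gamma=1+a\omega/2+O_p(\eta/\nu)$. With $\bar\gamma=(\gamma_1+\gamma_2)/2$, we get
\begin{equation}\label{norms}
\gamma\bar\gamma=1+O_p(\eta/\nu),\qquad \hat a=a-(c_1^{-2}+c_2^{-2})\omega+O_p(\eta/\nu).
\end{equation}
These formulas hold for equality too, on setting $\omega=0$.

In both problems, $M/\bar\gamma=(Y_1+Y_2)/2+O_F(\nu^{-1/2})$, so Lemma \ref{plug} applies to $M/\bar\gamma-P$. Since $F(M)=\bar\gamma F(M/\bar\gamma)$ and $F(P)=h'\delta$, \eqref{norms} yields
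\[
2\gamma\hat aF(M)=2aF(P)+\beta_n+O_p(\eta).
\]

Finally, $\gamma F_2(M)-F_2(P)=O_p(\rho)$. To see this, put $\Delta=M-P=L+O_F(1)$ and $\Theta=\Pi(M)-\Pi$, and write
\[
F_2(M)-F_2(P)=\sum_{i,j}(2P_{ij}\Delta_{ij}+\Delta_{ij}^2)h_j+\sum_{i,j}P_{ij}^2\Theta_{jj}+\sum_{i,j}(M_{ij}^2-P_{ij}^2)\Theta_{jj}.
\]
The part linear in $\Delta$ is a nonrandom functional of norm $O(\rho)$ for the Frobenius norm, so it is $O_p(\rho)$. The remaining parts are $O_p(\rho)$ by the bounds
\[
\|\Delta\|_F^2=O_p(\nu),\qquad \|\Theta-\Pi_1[\Delta]\|_*=O_p(1/\nu),\qquad \sum_j\Theta_{jj}^2=O_p(1/(n\nu)).
\]
Also $(\gamma-1)F_2(M)=O_p(\rho)$.

Thus $\gamma m^*=m_n+\beta_n+O_p(\eta)$. As $\eta=o(1+\sigma_n)$, equations \eqref{reduce} and \eqref{cont} give \eqref{shift}.

For the last two claims of the theorem, pass to subsequences. If $\sigma_n$ is bounded away from zero, they follow by comparing $N(\mu_n,\sigma_n^2)$ with $N(\mu_n+\beta_n,\sigma_n^2)$. Otherwise $\sigma_n\to0$ and $\beta_n$ has a nonzero limit. Then $T_n-\mu_n$ and $T_n^*-\mu_n-\beta_n$ are $o_p(1)$. The Kolmogorov distance tends to one, and the type I error tends to $0$ or $1$ according as that limit is positive or negative. This agrees with the stated formulas.\qed

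\subsection{Proof of Corollary \ref{cor}}

Here $\sigma_n\to0$, so it suffices to bound $\beta_n$ away from zero and find its sign.

(a) If $P\one=\delta_0\one$, then $K=0$, $\Pi\one=\one$, and the braces in $b(P)$ vanish. So $b(P)=d$, and $\beta_n=4d$ for equality. For scaling, $h'\delta=d\delta_0$ and $2(c_1^{-2}+c_2^{-2})\ge a^2$ give
\[
\beta_n\le a^2d\,(1-d\delta_0^2/\|P\|_F^2).
\]
The matrix $P-\kappa\rho\one\one'$ is nonnegative with row sums $\delta_0-\kappa\nu\le(1-\kappa)\delta_0$. Hence all other eigenvalues of $P$ have modulus at most $(1-\kappa)\delta_0$. For $d\ge2$, $\beta_n$ is therefore negative and bounded away from zero.

(b) Here $D$ commutes with $\Pi$, so $K=0$, and $h'\Pi\one=2$. On vectors that are constant on blocks, $P$ acts as a multiple of $S=\left(\begin{smallmatrix}2&5\\1&3\end{smallmatrix}\right)$. We may take the multiple to be one. Then $\delta=(7,4)$, $S\delta=(34,19)$ and $S^{-1}=\left(\begin{smallmatrix}3&-5\\-1&2\end{smallmatrix}\right)$. The diagonal of $S^{-2}$, which gives the block sums of $(P^{+2})_{jj}$, is $(14,9)$. The two terms in the braces are
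\[
34\cdot14+19\cdot9=647,\qquad 49\cdot9+2\cdot28\cdot5+16\cdot4=785 .
\]
So $b(P)=-67$ and $\beta_n=-268$.\qed

\section{Proof of Theorem \ref{th:exact}}

(a) Put $\pi_1=1/(1+c)$ and $\pi_2=c/(1+c)$. Condition on the pilot set. A pilot $e$ yields a token of type $k$ with probability $P_k(e)/2$. Given which pilots yield tokens, their types are therefore independent with law $(\pi_1,\pi_2)$. They are also independent of the non-pilot pairs.

Consider the ideal procedure that uses further independent tokens with this law when the urn is empty. In it, the non-pilot pairs are processed independently. Pair $e$ ends as an edge of network $k$ with probability
\[
P_k(e)\{1-P_{3-k}(e)\}+(1-\pi_k)P_1(e)P_2(e)=\pi_k\{P_1(e)+P_2(e)-P_1(e)P_2(e)\}.
\]
Given the union of $A_1'$ and $A_2'$, the labels of its edges are thus independent and identically distributed. The observed and permuted statistics are exchangeable, so the ideal p-value is valid. The actual p-value equals either the ideal one or $1$.

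(b) On average, step 1 deletes $2\varepsilon\lambda$ edges. Step 2 deletes one edge per non-pilot double. The expected number of these is at most $(1-\varepsilon)\rho\lambda$, since $P_1(e)P_2(e)\le\rho\{P_1(e)+P_2(e)\}/2$. This gives the first claim.

The number of tokens has mean $\varepsilon\lambda$, and under the stated condition the number of non-pilot doubles has mean at most $\varepsilon\lambda/2$. Both are sums of independent indicators. By Chernoff's bounds, each falls on the wrong side of $3\varepsilon\lambda/4$ with probability at most $e^{-\varepsilon\lambda/32}$.

(c) We have $\varepsilon\lambda\ge\nu^2/C$. So, with probability tending to one, the urn does not run out. The proportion of type $k$ in the urn is $\pi_k+O_p(1/\nu)$. Also, all degrees are at most $C\nu$ w.h.p. Put $\Delta=\pi_2P_1-\pi_1P_2$ and $H=\pi_2A_1'-\pi_1A_2'$. Then
\[
H=\sum_{e\text{ non-pilot}}\{\pi_2A_1(e)-\pi_1A_2(e)\}J_e
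+\sum_{e\text{ non-pilot double}}\{A_1'(e)-\pi_2\}J_e .
\]
Fix a nonrandom unit vector $x$. The first sum has independent bounded terms, and contributes $(1-\varepsilon)x'\Delta x+O_p(1)$ to $x'Hx$. For the second, condition on the urn and the doubles. Its contribution has mean $O_p(1/\nu)\cdot O_p(\nu)$, and its variance under sampling without replacement is at most $C\sum_e(x'J_ex)^2\le C$. Thus
\[
x'Hx=(1-\varepsilon)x'\Delta x+O_p(1).
\]

Take $x=\one/\sqrt n$ and note that $\one'\Delta\one=0$. This gives
\[
\tilde\pi_1-\pi_1=\one'H\one/\{2(|A_1'|+|A_2'|)\}=O_p(1/\nu),
\]
so $T=\|H\|+O_p(1)$. Taking $x$ to be a leading eigenvector of $\Delta$ gives $T\ge\|\Delta\|/3-O_p(1)$.

A uniform permutation of the labels has the law of independent labels with probabilities $\tilde\pi_k$, conditioned on their observed counts. These counts are the mode of the binomial distribution, so the conditioning event has probability at least $n^{-2}$. By \eqref{bvh}, all $B$ permuted statistics are at most $C\sqrt\nu$ with probability tending to one. Hence $p=1/(B+1)\le\alpha$ with probability tending to one.\qed

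\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Abbe, E., Fan, J., Wang, K. and Zhong, Y. (2020). Entrywise eigenvector analysis of random matrices with low expected rank. \emph{Ann. Statist.} 48.
\item Auerbach, E. (2022). Testing for differences in stochastic network structure. \emph{Econometrica} 90.
\item Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44.
\item Bhadra, S., Chakraborty, K., Sengupta, S. and Lahiri, S. N. (2019). A bootstrap-based method for testing similarity of matched networks. arXiv:1911.06869 (revised version).
\item Brahma, R., Agterberg, J. and Chen, Y. (2026). Two-sample hypothesis testing for subspace equality in network data. arXiv:2606.06482.
\item Ghoshdastidar, D., Gutzeit, M., Carpentier, A. and von Luxburg, U. (2020). Two-sample hypothesis testing for inhomogeneous random graphs. \emph{Ann. Statist.} 48.
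\item Ghoshdastidar, D. and von Luxburg, U. (2018). Practical methods for graph two-sample testing. \emph{Advances in Neural Information Processing Systems} 31.
\item Jin, J., Ke, Z. T., Luo, S. and Ma, Y. (2024). Optimal network pairwise comparison. arXiv:2408.06987.
\item Kato, T. (1966). \emph{Perturbation Theory for Linear Operators}. Springer.
\item Keane, M. S. and O'Brien, G. L. (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4.
\item Kumar, A., Tang, M. and Sengupta, S. (2026). Predictive subsampling for scalable inference in networks. arXiv:2602.16041.
\item Shao, Z. and Le, C. M. (2024). Parametric bootstrap for fixed edge-probability network models. arXiv:2402.01866.
\item Tang, M., Athreya, A., Sussman, D. L., Lyzinski, V., Park, Y. and Priebe, C. E. (2017). A semiparametric two-sample hypothesis testing problem for random graphs. \emph{J. Comput. Graph. Statist.} 26.
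\item Xia, D. (2021). Normal approximation and confidence region of singular subspaces. \emph{Electron. J. Stat.} 15.
\end{list}

\end{document}
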